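# Reductions Are Exactly Hidings: Dynamic Game Semantics of PCF with Recursive Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Abramsky proposed to model a step of computation by hiding internal moves of a strategy. They did so for finitary PCF, with a step that normalizes whole applications at once. We give a game semantics of full PCF with recursive types, and hence of the untyped λ-calculus, in which hiding is sound and complete for single steps. This holds for reduction at an arbitrary redex, for call-by-name evaluation and, on pure terms, for linear head reduction, which they left open. We also define a *hiding* between two strategies by conditions on plays alone. The main theorem is that the hidings between the denotations of two terms are in bijection with the reductions between the terms modulo Lévy's permutation equivalence. Hiding all internal moves gives the Hyland–Ong semantics. Finally, we show that the completeness half of the original correspondence fails in the original model, and we restore it.

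## 1. Introduction

A denotational semantics gives a term and its reducts the same meaning, so it says nothing about the passage from one to the other. Girard asked for a mathematical account of that passage [GLT89]. Yamada and Abramsky [YA] turned the request into a precise problem. Given a step relation $\rhd$, find an interpretation $⟦-⟧$ and a syntax-independent operation $\mathcal H$ with the **dynamic correspondence property (DCP)**:
$$M\rhd N\quad\Longleftrightarrow\quad ⟦M⟧\neq⟦N⟧\ \text{ and }\ \mathcal H⟦M⟧=⟦N⟧ .$$

Their main theorem concerns finitary PCF, which has neither numbers nor recursion. Its step relation is designed for the model: one step replaces every application of two normal forms by its normal form. They leave richer languages, finer steps and the measurement of cost as future work, and they single out linear head reduction. The present paper treats these three questions, and then extends the correspondence from steps to whole reductions.

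### 1.1 Game Semantics and Hiding

In game semantics a term is a strategy for Player in a dialogue with Opponent. A function and its argument communicate through moves that are normally deleted at once. Following [YA], we keep them as *internal moves*.

Every elimination, such as an application, will open a *cut*, a channel along which moves can be copied. Every introduction, such as an abstraction, will announce itself by a *tick*. Here is a play of $(\lambda x.x)\,\mathsf{tt}$, where $\bar m$ is Opponent's copy of $m$:
$$q\ \ \underline{r\,\bar r\ \ t_1\bar t_1\ \ x\,\bar x}\ \ t_2\bar t_2\ \ \underline{a\,\bar a\ \ b\,\bar b}\ \ \mathsf{tt}.$$
The move $r$ opens the cut, $t_1$ announces the abstraction, $x$ calls the argument, and $t_2$ announces the constant. The moves $a$ and $b$ carry its value back. The β-step deletes the underlined moves, and what remains is a play of $\mathsf{tt}$.

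### 1.2 Inspecting Internal Moves

In [YA], Opponent must always copy internal moves, so an argument that is never called leaves no trace. This is incompatible with the right-to-left half of the DCP, which forces the interpretation to be injective on reducts (Section 2.3).

We therefore let Opponent enter either side of a cut, and require him to copy only when the cut is hidden. The plays in which he always copies are called *executions*. They give a model in the style of [YA], on which hiding is plain deletion (Section 4.4).

### 1.3 Main Results

A *hiding* from a strategy $\sigma$ to a strategy $\tau$ exhibits each view of $\tau$ as a play of $\sigma$ with some copied threads deleted. The choice of threads may depend on the history. Between two surviving moves, the deleted cuts and ticks must be well-bracketed. The definition does not mention terms, and it does not ask that the deletion be performed in steps.

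For terms $M,N$ of PCF with recursive types we prove the following.

1. The hidings from $⟦M⟧$ to $⟦N⟧$ are in bijection with the reductions from $M$ to $N$ modulo permutation equivalence (Theorem 4.8).
2. Hiding is sound and complete for single steps at any redex, for call-by-name steps, and for linear head steps of pure terms (Theorem 4.9).
3. The number of cuts opened in the execution of a program is exactly its number of call-by-name steps (Corollary 4.12).
4. A variant of the interpretation satisfies both halves of the DCP for the language and step relation of [YA] (Corollary 4.13).

### 1.4 Our Contribution and Related Work

The DCP and the idea of stepwise hiding are due to Yamada and Abramsky. We refer throughout to the arXiv version of [YA] dated October 2018. Yamada [Yam17] later used dynamic strategies to study computability.

Retaining internal moves is an older idea [Gre05, DGL05], and it also occurs in concurrent games [CCW21]. Our executions are close to *traversals* [BO09, Ong15], which compute normal forms while leaving the term unchanged. Danos, Herbelin and Regnier [DHR96] match linear head steps with the moves of one interaction between normal forms; see also [Cla15]. The DCP asks instead for an operation taking the denotation of any term to that of its reduct.

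Two ingredients of our interpretation are borrowed. Mogensen's self-interpreter [Mog00] represents application and abstraction by variables, and evaluates by substituting identities for them. Ticks record cost in slot games [Ghi05] and in clocked Böhm trees [EHKP14].

Permutation equivalence is due to Lévy [Lév78], whose labels were related to paths by Asperti and Laneve [AL95]. Reductions serve as 2-cells in [See87, Hil96, Hir13], where the free structures are built from syntax. Barenbaum and Ciruelos [BC18] analyse spaces of reductions through a calculus of intersection type derivations. Our proof of Theorem 4.8 follows the pattern of standardization arguments [Lév78, Klo80].

To our knowledge, the characterization of reductions by conditions on plays is new, as are the two-sided correspondences of Theorem 4.9. We do not claim that every strategy denotes a term.

### 1.5 Structure of the Paper

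Section 2 fixes the language and explains what the DCP demands. Section 3 develops strategies and hiding without reference to terms. Section 4 gives the interpretation and proves the results. Section 5 concludes.

**Notation.** We write $\preceq$ for the prefix order and $\epsilon$ for the empty sequence. If $X$ is a set of occurrences in a sequence $s$, then $s\setminus X$ is $s$ with those occurrences deleted. Terms are taken up to α-equivalence, and terms that we compare have the same context and type.

## 2. PCF and Dynamic Correspondence

### 2.1 PCF with Recursive Types

**Definition 2.1 (Types and terms).** A *type* is a finite or infinite tree, with finitely many distinct subtrees, built from $\Rightarrow$ and the ground types $\mathsf{bool}$ and $\mathsf{nat}$. *Terms* are the finite well-typed expressions
$$M::=x\mid a\mid\lambda x^A.M\mid Y_A\mid M\,M\mid \mathsf{op}(M)\mid\mathsf{if}(M,M,M).$$
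Here $a$ is a boolean or a numeral, $Y_A$ has type $(A\Rightarrow A)\Rightarrow A$, and $\mathsf{op}$ is successor, truncated predecessor or the zero test. The branches of a conditional have ground type.

Constants $a$, abstractions and $Y$ are *introductions*. The last three forms are *eliminations*, and their first immediate subterm is *principal*. A term is *pure* if it uses only variables, abstraction and application.

Ordinary PCF is the fragment with finite types. The untyped λ-calculus is the pure fragment over the type $U=U\Rightarrow U$.

**Definition 2.2 (Steps).** A *redex* is an elimination whose principal subterm is an introduction. Redexes contract by
$$(\lambda x.P)Q\to P[Q/x],\qquad YQ\to Q(YQ),\qquad \mathsf{op}(a)\to a^{\mathsf{op}},$$
$$\mathsf{if}(\mathsf{tt},P,Q)\to P,\qquad\mathsf{if}(\mathsf{ff},P,Q)\to Q,$$
where the constant $a^{\mathsf{op}}$ is the value of the operator at $a$. We write $M\to N$ for the contraction of one redex anywhere in $M$. A *call-by-name step* $M\to_h N$ contracts the redex $R$ when $M=E[R]$, where
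$$E::=[\,]\mid E\,M\mid\mathsf{op}(E)\mid\mathsf{if}(E,M,M).$$

With finite types there is no step $M\to M$. Indeed, β-reduction is strongly normalizing, and the other steps change the size of the term.

**Definition 2.3 (Linear head reduction [DR04]).** Associate a list $\Lambda(M)$ of binders with each pure term:

- $\Lambda(x)=\epsilon$ and $\Lambda(\lambda x.P)=x\,\Lambda(P)$;
- if $\Lambda(P)=\epsilon$, then $\Lambda(PQ)=\epsilon$;
- if $\Lambda(P)=x\,l$, then $\Lambda(PQ)=l$, and $x$ is *matched* with $Q$.

If the binder of the leftmost variable occurrence of $M$ is matched with $Q$, then $M\to_{lh}N$, where $N$ has that one occurrence replaced by $Q$, avoiding capture.

### 2.2 Permutation Equivalence

A *reduction* is a finite sequence of steps, each with its redex specified. Let $F$ be a set of redexes of $M$, and mark the elimination symbol and the introduction symbol of each. Marks are copied with subterms, and the symbols created by a rule are unmarked. The marked redexes after a reduction $\rho$ form the set $F/\rho$ of *residuals*.

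Our rules form an orthogonal combinatory reduction system, so the finite developments theorem applies [Klo80]. It says that there is no infinite sequence of steps contracting only residuals of $F$, and that all maximal such sequences end in the same term. These are the *complete developments* of $F$.

*Permutation equivalence* $\equiv$ is the least equivalence on reductions that is compatible with concatenation and identifies any two complete developments of the same set. We need one standard consequence.

**Lemma 2.4 (Extraction).** *If a redex $R$ has no residual after $\rho$, then $\rho\equiv R\,\rho'$ for some reduction $\rho'$.*

*Proof.* Write $D(F)$ for a complete development of $F$. For a single step $S$, both $S\,D(F/S)$ and $D(F)\,D(S/D(F))$ are complete developments of $F\cup\{S\}$. By induction on $\rho$, it follows that $\rho\,D(F/\rho)\equiv D(F)\,\rho'$ for some $\rho'$. Take $F=\{R\}$. ∎

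### 2.3 What the DCP Demands

**Proposition 2.5 (Injectivity on reducts).** *Suppose that the DCP holds for a deterministic relation $\rhd$. If $M\rhd N$ and $⟦N⟧=⟦N'⟧$, then $N=N'$.*

*Proof.* The right side of the DCP holds for $(M,N)$, hence for $(M,N')$. So $M\rhd N'$. ∎

Since $(\lambda x.x)N\to_h N$, any interpretation with the DCP for $\to_h$ is injective.

*Remark.* In the language of [YA], the program
$$((\lambda u.\lambda x.\mathsf{tt})\,\mathsf{tt})\ ((\lambda y.\mathsf{tt})\,\mathsf{tt})$$
steps to $(\lambda x.\mathsf{tt})\,\mathsf{tt}$. Their model identifies this reduct with $(\lambda x.\mathsf{tt})\,\mathsf{ff}$, because the underlying games coincide and the argument is never played. They note such an identification in their Section 1.4. By Proposition 2.5, the two-sided DCP asserted in their Corollary 4.1 cannot hold as stated. The example does not affect its left-to-right half.

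## 3. Dynamic Games and Strategies

### 3.1 Arenas and Innocent Strategies

We use innocent strategies [HO00], without the bracketing condition, as in [Har04, Cla15, BC21].

An *arena* is a countable rooted tree of *moves*. The children of each move carry distinct labels, called its *ports*. Moves at even depth belong to Opponent (O), and the others to Player (P). We write $A_i$ for the subtree at port $i$ of the root.

The arena $o$ has one move. The arena of a ground type has one leaf below the root for each constant. The arena $A\Rightarrow B$ is obtained from $B$ by increasing the numbered ports of the root by one and attaching $A$ at port $1$; ports named by constants are not numbered. This assigns distinct arenas to distinct types, infinite ones included, and we identify a type with its arena.

A *context* $\Gamma$ is a countable family of arenas indexed by variables. The arena $\Gamma\Rightarrow A$ attaches them to the root of $A$, at ports named by the variables.

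A *play* is a finite alternating sequence of moves. If non-empty, it starts with the root $q$, and every later occurrence points to an earlier occurrence of its parent, its *justifier*. The *view* of a play is given by
$$\ulcorner q\urcorner=q,\qquad \ulcorner s\,p\urcorner=\ulcorner s\urcorner p,\qquad \ulcorner s\,p\,s'\,n\urcorner=\ulcorner s\,p\urcorner n .$$
Here $p$ is a P-move, whose justifier must lie in $\ulcorner s\urcorner$, and $n$ is an O-move pointing to $p$. The view of an occurrence is the view of the prefix ending there.

A *strategy* is a non-empty set of even-length views that is closed under even prefixes and has at most one response, pointer included, to each odd-length view. Its *plays* are the even-length plays in which the view of every P-occurrence is defined and belongs to it.

We use three standard facts from the references above.

**(F1)** Forests of such arenas and innocent strategies form a cartesian closed category with countable products, enriched in pointed complete partial orders. So we may use λ-notation, substitution, the βη-laws and least fixed points. Since $A\cong(\prod_iA_i)\Rightarrow o$, a strategy $\sigma$ on $\Gamma\Rightarrow A$ is determined by its *body* $\sigma\vec z$ of type $o$, where $\vec z$ has one fresh variable for each port of $A$.

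**(F2)** A body other than $\{\epsilon\}$ is uniquely of the form $x\,(\sigma_i)_i$. It responds to $q$ with the root of $x$. After Opponent's move at port $i$ of $x$, its views continue as those of $\sigma_i$.

**(F3)** Substitution is interaction followed by deletion. Let $\tau$ be a strategy on $(\Gamma,\Delta)\Rightarrow A$, and let $\theta$ be a family of closed strategies for $\Delta$. Consider the plays of $\tau$ whose restriction to $\Delta$ is a play of $\theta$, possibly with several initial moves, and whose restriction to $\Gamma\Rightarrow A$ alternates. These last restrictions are the plays of $\tau[\theta/\Delta]$.

An *address* of $\sigma$ is an odd-length view whose longest even prefix lies in $\sigma$. By (F2), $\sigma$ has a body at each address $w$. The variables *in scope* there are those of the context and one for each further port of each O-occurrence of $w$. If a variable is used only within the body at $w$, then substituting for it changes only that body.

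### 3.2 Dynamic Strategies

Fix a countable set $\mathcal K$ of arenas that is closed under subtrees. In Section 4 it will contain all types. Let $\Omega$ be the context
$$d_K:K\Rightarrow K\quad(K\in\mathcal K),\qquad \ell:o\Rightarrow o,\qquad\ell_Y:o\Rightarrow o .$$

**Definition 3.1 (Dynamic strategies).** A *dynamic strategy* on $\Gamma\Rightarrow A$ is a strategy on $(\Omega,\Gamma)\Rightarrow A$. The moves of $\Omega$ are *internal*, and its roots, which are P-moves, are *openings*. The root of $d_K$ is a *cut opening*, and the roots of $\ell$ and $\ell_Y$ are *ticks*. The *thread* of an occurrence of an opening consists of it and all occurrences hereditarily justified by it.

Each internal move $m$ lies in one of the two copies of $K$ in some $K\Rightarrow K$. Its *twin* $\bar m$ is the same move in the other copy, and has the opposite polarity.

**Definition 3.2 (Copying).** The *copy* of an internal P-occurrence $p$ with justifier $n$ is the move $\bar p$, pointing to

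1. $p$, if $p$ is an opening;
2. the justifier of $n$, if $n$ is the twin of an opening;
3. the occurrence just before $n$, otherwise.

A set $X$ of internal occurrences is *synchronous* if it consists of adjacent pairs, each a P-occurrence followed by its copy, and possibly of one further P-occurrence that ends the play. It is *hidable* if, in addition, it omits the last occurrence and contains every occurrence that points into it.

If $X$ is hidable in $s$, then $s\setminus X$ is a play.

**Lemma 3.3 (Deletion lemma).**

(a) *If a union of threads is synchronous, then so is each of its threads.*

(b) *Let $X$ be hidable in $s$, and let $Z\supseteq X$ consist of internal occurrences. Then $Z$ is synchronous in $s$ iff $Z\setminus X$ is synchronous in $s\setminus X$.*

*Proof.* For (a), we show by induction along the play that $p$ and its copy lie in the same thread. This is immediate in cases 1 and 2 of Definition 3.2. In case 3, their justifiers form an earlier pair.

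For (b), deleting adjacent P–O pairs changes neither the successor of a remaining P-occurrence nor the predecessor of a remaining O-occurrence. It also changes no remaining pointer. Definition 3.2 depends on nothing else. ∎

### 3.3 Hiding Operations

An *instance* of a view $v$ in a play is an occurrence whose view is $v$. Let $C$ be a set of views of $\sigma$ that end in openings. We write $X_C(u)$ for the union of the threads of all instances in $u$ of members of $C$. A *$C$-witness* is a play $u$ of $\sigma$ in which $X_C(u)$ is hidable.

Let $\Omega'$ be a fresh copy of $\Omega$. Let $\sigma^C$ be obtained by relabelling $X_C(v)$ into $\Omega'$ in every view $v\in\sigma$. A view contains the justifiers of its occurrences, so the plays of $\sigma^C$ are exactly the plays $u$ of $\sigma$ with $X_C(u)$ relabelled. Let $I$ denote the family of identity strategies.

**Theorem 3.4 (Hiding theorem).** *As $u$ ranges over the $C$-witnesses, the sequences $u\setminus X_C(u)$ are exactly the plays of the dynamic strategy*
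$$\mathcal H_C\,\sigma:=\sigma^C[I/\Omega'].$$
*Each of these plays comes from exactly one $C$-witness.*

*Proof.* Consider a play of $\sigma^C$ as in (F3). Just after a P-move in $\Omega'$, the restriction to the other components has odd length. The next move is an O-move, so by alternation it must lie in $\Omega'$. Hence the moves in $\Omega'$ come in adjacent P–O pairs.

They form a play of $I$ precisely when the second move of each pair is the copy of the first. So the plays in (F3) are relabelled $C$-witnesses. Conversely, every relabelled $C$-witness satisfies the conditions of (F3).

For uniqueness, reconstruct $u$ from left to right. Each P-move is determined by $\sigma$, and the history determines whether it lies in $X_C$. If it does, the next move is its copy. Otherwise the next move, if there is one, is read from the given play. ∎

**Definition 3.5 (Cuts).** A *cut* of $\sigma$ is a view $c\in\sigma$ ending in a cut opening $r$. It is *ready* if $c\,\bar r\,t\in\sigma$ for a tick $t$. In that case we write $X_c$, $\mathcal H_c$ and "$c$-witness" for the notions above with $C=\{c,\ c\bar rt\}$.

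A *head cut* is a ready cut $q\,r_1\bar r_1\cdots r_{k-1}\bar r_{k-1}\,r_k$ in which all the $r_i$ are cut openings. A strategy has at most one. We put $\mathcal H\sigma=\mathcal H_c\sigma$ if $c$ is the head cut, and $\mathcal H\sigma=\sigma$ if there is none.

Linear head reduction requires hiding only part of a thread. Let $c$ be a cut ending in $r$, with body $d_K\,\varphi\,(\theta_i)_i$, where $i$ ranges over the ports of $K$. A view $v=w\,m\in\sigma$ extending $c\,\bar r$ is a *call of index $j$* if $m$ is the move at the numbered port $j$ of this occurrence of $\bar r$.

Let $X_v(u)$ consist of the instances of $v$, the occurrences just after them, and everything hereditarily justified by these. A *$v$-witness* is a play of $\sigma$ in which $X_v$ is hidable.

**Lemma 3.6 (Hiding a call).** *Let $y\,\vec\tau$ be the body of $\sigma$ at $w$. The sequences $u\setminus X_v(u)$, for $v$-witnesses $u$, are exactly the plays of the strategy $\mathcal H_v\sigma$ obtained by replacing that body with $\theta_j\,\vec\tau$.*

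*Proof.* Let $\sigma'$ be $\sigma$ with the body $d'\,\theta_j\,\vec\tau$ at $w$, where $d':K_j\Rightarrow K_j$ is fresh and has root $r'$. Identify the output copy of $K_j$ in $d'$ with the tree rooted at $m$, and the input copy with the tree rooted at $\bar m$.

Define a map $\Phi$ from the views and addresses of $\sigma'$ to those of $\sigma$. It fixes those without $r'$, and otherwise
$$\Phi(w\,r'\,\bar r'\,s)=c\,\bar m\,s,\qquad \Phi(w\,r'\,s)=w\,m\,s\quad\text{if $s$ does not begin with $\bar r'$}.$$
The first equation makes sense because $\theta_j$ uses only variables in scope before $r$. By (F2), the two strategies give corresponding responses at corresponding addresses. The only view sent to $v$ is $w\,r'$.

Take a play $u'$ of $\sigma'$ whose $d'$-threads are hidable, and rename them by the identification above. Let each renamed $r'$ point to the specified occurrence of $\bar r$ in its view, and let the renamed $\bar r'$ after it point to the justifier of that occurrence. Call the result $u$.

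By induction on length, the view of each occurrence in $u$ is the $\Phi$-image of its view in $u'$. The only O-pointers that have changed are those of $\bar r'$, and there the new view is $c\,\bar m=\Phi(w\,r'\bar r')$. Hence $u$ is a play of $\sigma$, and the renamed threads form $X_v(u)$. The copying conditions correspond under the renaming, so $u$ is a $v$-witness.

The same induction shows that the inverse renaming turns each $v$-witness into such a play $u'$. Deletion gives the same sequence on both sides. By the proof of Theorem 3.4, these sequences are the plays of $\sigma'[I/d']$, which is the stated strategy. ∎

**Definition 3.7 (Linear hiding).** Starting from $q$, copy every opening that $\sigma$ plays, until an address $w$ is reached at which it does not play an opening. As long as the response at $w$ is a call, hide that call, and stop after hiding a call of index $1$. If such a call is hidden, $\mathcal L\sigma$ is the resulting strategy. In all other cases $\mathcal L\sigma=\sigma$.

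### 3.4 Hidings

The operation $\mathcal H_C$ treats all instances of a view alike. The next notion drops that restriction.

**Definition 3.8 (Hidings).** Let $\sigma$ and $\tau$ be dynamic strategies on the same arena. A *hiding* $h:\sigma\rightsquigarrow\tau$ assigns to each view $v\in\tau$ a *witness* $h(v)=(u,X)$. Here $u$ is a play of $\sigma$, the set $X$ is a hidable union of threads of $u$, and $u\setminus X=v$. The occurrences in $X$ are called *hidden*. We require:

- **(H1)** If $v'\preceq v$, then $h(v')$ is the restriction of $h(v)$ to a prefix.
- **(H2)** In each maximal block of consecutive hidden occurrences, the openings form a well-bracketed word, with cut openings as left brackets and ticks as right brackets.

The identity hiding $\mathrm{id}:\sigma\rightsquigarrow\sigma$ sends $v$ to $(v,\emptyset)$.

We say that $h$ *hides* a ready cut $c$ if $X_c(u)\subseteq X$ for all its witnesses $(u,X)$. In particular,
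$$\text{if $h$ hides $c$, then $(c,\emptyset)$ is not a witness of $h$.}\tag{$*$}$$

Given $h':\mathcal H_c\sigma\rightsquigarrow\tau$, define $c\cdot h'$ as follows. If $h'(v)=(u',X')$, let $u$ be the $c$-witness of $u'$, and put $(c\cdot h')(v)=(u,\ X_c(u)\cup X')$.

**Lemma 3.9 (Factorization).** *The map $h'\mapsto c\cdot h'$ is a bijection from the hidings $\mathcal H_c\sigma\rightsquigarrow\tau$ onto the hidings $\sigma\rightsquigarrow\tau$ that hide $c$.*

*Proof.* If $h$ hides $c$, then each play $u$ in a witness of $h$ is a $c$-witness, by Lemma 3.3(a). So we may delete $X_c(u)$ from both $u$ and $X$. By uniqueness of $c$-witnesses, this construction and the one above are mutually inverse.

Both preserve hidability, by Lemma 3.3(b). Both preserve (H1), because a prefix of a $c$-witness that ends in an undeleted P-move is again a $c$-witness.

It remains to check (H2). In a $c$-witness, every instance $r$ of $c$ is followed by its copy and then by the tick $t$. Conversely, an instance of $c\bar rt$ directly follows some $\bar r$ that points to an instance of $c$, and by synchrony that $\bar r$ directly follows the instance. So the openings in $X_c(u)$ occur in groups $r\,\bar r\,t$. Inserting or deleting them inserts or deletes adjacent pairs "( )", which does not affect well-bracketing. ∎

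## 4. Dynamic Game Semantics of PCF

### 4.1 The Interpretation

**Definition 4.1 (Interpretation).** A term $\Gamma\vdash M:A$ denotes the dynamic strategy on $\Gamma\Rightarrow A$ with the following body:
$$\begin{aligned}
⟦x⟧\,\vec z&=x\,\vec z, & ⟦PQ⟧\,\vec z&=d_{B\Rightarrow A}\,⟦P⟧\,⟦Q⟧\,\vec z,\\
⟦a⟧\,\vec z&=\ell(z_a), & ⟦\mathsf{op}(P)⟧\,\vec z&=d_{\mathsf{nat}}\,⟦P⟧\,\big(⟦a^{\mathsf{op}}⟧\,\vec z\big)_a,\\
⟦\lambda x.P⟧\,x\,\vec z&=\ell(⟦P⟧\,\vec z), & ⟦\mathsf{if}(P,Q,Q')⟧\,\vec z&=d_{\mathsf{bool}}\,⟦P⟧\,(⟦Q⟧\,\vec z)\,(⟦Q'⟧\,\vec z),\\
⟦Y⟧\,g\,\vec z&=\ell_Y(⟦g\,(Yg)⟧\,\vec z).
\end{aligned}$$
In the clause for application, $B$ is the type of $Q$. The clause for $Y$ is recursive, and we take its least solution.

As in any cartesian closed category, induction on $P$ gives $⟦P[Q/x]⟧=⟦P⟧[⟦Q⟧/x]$.

**Proposition 4.2 (Static collapse).** *Hiding all the openings of $⟦M⟧$ gives the Hyland–Ong denotation of $M$.*

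*Proof.* By Theorem 3.4, the result is $⟦M⟧[I/\Omega]$. This substitution turns each clause into the standard one. By continuity it sends $⟦Y⟧$ to the least solution of $F=\lambda g.\,g(Fg)$, which is the standard fixed-point operator. ∎

**Lemma 4.3 (Address lemma).** *Each position $\pi$ of $M$ has an address $w_\pi$ in $⟦M⟧$ with the following properties, where $v_\pi$ denotes $w_\pi$ followed by the response to it.*

1. *If $P$ is the subterm at $\pi$, then the body at $w_\pi$ is $⟦P⟧\vec z$, for distinct variables $\vec z$ not free in $P$. Replacing $P$ by $P'$ in $M$ replaces this body by $⟦P'⟧\vec z$ and changes nothing else.*
2. *The non-empty even prefixes of $v_\pi$ are the views $v_{\pi'}$ with $\pi'$ at or above $\pi$.*
3. *Every cut of $⟦M⟧$ is either $v_\pi$ for an elimination at $\pi$, or lies inside the denotation of some $Y$ and has body $⟦g(Yg)⟧\vec z$ or $⟦Yg⟧\vec z$, with $g$ a variable.*

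*Proof.* The root has address $q$. Each clause of Definition 4.1 has the form in (F2), and each immediate subterm occurs at exactly one port of the head. Its address is the view of its parent followed by the move at that port. A bound variable is identified with the first member of the current family $\vec z$. This gives 1 and 2 by induction.

Except in the clause for $Y$, the remaining ports carry variables or bodies $\ell(z_a)$, and these contain no cut opening. This gives 3. ∎

**Lemma 4.4 (Step lemma).** *Let $\sigma$ have the body $⟦R⟧\vec z$ at $w$, where $R$ is an elimination, and let $c$ be the cut played at $w$. Then $c$ is ready iff $R$ is a redex. If $R$ contracts to $R'$, then $\mathcal H_c\sigma$ is $\sigma$ with that body replaced by $⟦R'⟧\vec z$.*

*Proof.* The response to $c\,\bar r$ is the first move of the principal subterm. It is a tick exactly when that subterm is an introduction.

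By Theorem 3.4, $\mathcal H_c$ replaces the head $d_K$ and that tick by identities. For the first three kinds of redex the resulting bodies are
$$⟦P⟧[⟦Q⟧/x]\,\vec z,\qquad ⟦g(Yg)⟧[⟦Q⟧/g]\,\vec z,\qquad ⟦a^{\mathsf{op}}⟧\,\vec z .$$
For a conditional, the result is the body of the selected branch. Each of these is $⟦R'⟧\vec z$. ∎

Thus a step $M\to M'$ at a redex $R$ determines a ready cut $c_R$ with $\mathcal H_{c_R}⟦M⟧=⟦M'⟧$. For a reduction $\rho=R_1\cdots R_n$ from $M$ to $N$ and a hiding $h$ out of $⟦N⟧$, define
$$\rho\cdot h=c_{R_1}\cdot(\cdots(c_{R_n}\cdot h)),\qquad ⟦\rho⟧=\rho\cdot\mathrm{id}\ :\ ⟦M⟧\rightsquigarrow⟦N⟧ .$$

### 4.2 Reductions Are Hidings

We first locate residuals in plays. For a set $F$ of redexes, let $X_F(u)$ be the union of the sets $X_{c_R}(u)$ with $R\in F$.

**Lemma 4.5 (Residual lemma).** *Let $\rho$ be a reduction from $M$ to $N$.*

1. *Let $u'$ be a play of $⟦N⟧$, and let $u$ be the play of $⟦M⟧$ obtained from it by taking witnesses backwards along $\rho$. For any set $F$ of redexes of $M$, an occurrence of $u'$ lies in $X_F(u)$ iff it lies in $X_{F/\rho}(u')$.*
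2. *If $\rho\equiv\rho'$, then $⟦\rho⟧=⟦\rho'⟧$.*

*Proof.* For 1, it suffices to treat one step $R$. Mark $F$ as in Section 2.2. Interpret a marked symbol by taking the head variable of its clause from a second copy of $\Omega$. By (F2), the plays of the marked $M$ are the plays $u$ of $⟦M⟧$ with $X_F(u)$ relabelled.

The calculation in Lemma 4.4 applies unchanged to marked terms. So hiding $c_R$ gives the denotation of $N$ with $F/R$ marked. Deletion preserves the labels of the surviving occurrences, which proves 1.

For 2, let $\rho$ be a complete development of $F$. By 1, each step deletes only occurrences of $X_F(u)$, and none of these survives to the end. The total deleted set is therefore $X_F(u)$, and it is hidable by Lemma 3.3(b).

Hence $u$ is the unique $C$-witness of $u'$, where $C$ consists of the views $c_R$ and $c_R\bar rt$ for $R\in F$. It follows that $\rho\cdot h$ depends only on $F$ and $h$. Since $⟦\rho_1\rho\rho_2⟧=\rho_1\cdot(\rho\cdot⟦\rho_2⟧)$, this proves 2. ∎

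The next lemma recovers a redex from an arbitrary hiding $h:\sigma\rightsquigarrow\tau$. Let $w\,m\in\tau$. Call $w$ *clean* if nothing is hidden in the witness of its longest even prefix. By (H1), the witness of every view extending a clean $w$ then begins with $w$, unhidden.

**Lemma 4.6 (First hidden block).** *Let $w$ be clean, and let the body of $\sigma$ at $w$ be $⟦P⟧\vec z$. Suppose that something is hidden in the witness of $w\,m$. Then $P=E[R]$ for a redex $R$, the cut $c$ of $R$ has an instance in that witness, and $h$ hides $c$.*

*Proof.* The first hidden occurrence directly follows $w$. It opens a thread, so by (H2) it is a cut opening. Hence $P$ is an elimination. Write $P=E[P_0]$, where $P_0$ is not an elimination and $E$ has depth $k\geq1$.

A hidden block cannot end while a bracket is open. So the witness continues after $w$ with hidden moves
$$r_1\bar r_1\cdots r_k\bar r_k\ t,$$
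where the $r_i$ are the openings along $E$, and $t$ is the first move of $P_0$.

Suppose that $P_0$ were a variable. As $E$ binds nothing, $t$ would point into $w$. It would not be an opening, so it would lie in no hidden thread, a contradiction. Thus $P_0$ is an introduction, the innermost elimination is a redex $R$, and $c=w\,r_1\bar r_1\cdots r_k$.

It remains to show that $X_c(u)\subseteq X$ for every witness $h(v)=(u,X)$. If $v\preceq w$, then $u=v$ and there is nothing to prove. Otherwise, let $v_0$ be the longest even prefix common to $v$ and $w$, and let $w'$ be the prefix of $v$ that is one move longer. Then $w'$ is clean. Since $\tau$ is deterministic, either $w'=w$ or $w'$ is not a prefix of $w$.

Every O-occurrence of $u$ after $w'$ points to an occurrence after $w'$. Indeed, a hidden one points within its hidden thread. An unhidden one points to the last unhidden P-move, because $v$ is a view. By induction, the view of every occurrence after $w'$ begins with the very occurrences of $w'$.

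If $w'\ne w$, it follows that $u$ contains no instance of $c$ or of $c\bar r_kt$.

If $w'=w$, then $u$ begins with $w$ followed by the displayed moves, by (H1). Consider the view of any instance of $c$ or $c\bar r_kt$. After $w$ it contains the displayed $r_1$, because in a view each O-occurrence is followed by its successor in the play. Next it contains a twin pointing to that $r_1$. By synchrony, this is the displayed $\bar r_1$. Continuing in this way, we find that the instance is the displayed $r_k$ or $t$. Both are hidden, and so are their threads. ∎

For $h:⟦M⟧\rightsquigarrow⟦N⟧$, let $|h|$ be the total number of hidden occurrences in the witnesses of the views $v_\pi$, where $\pi$ ranges over the positions of $N$. This number is finite, although $⟦N⟧$ may have infinitely many views.

**Lemma 4.7 (Descent lemma).** *Let $h:⟦M⟧\rightsquigarrow⟦N⟧$.*

1. *If $|h|>0$, then $h=c_R\cdot h'$ for a redex $R$ of $M$ and a hiding $h'$ with $|h'|<|h|$.*
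2. *If $|h|=0$, then $M=N$ and $h=\mathrm{id}$.*

*Proof.* The type and the first move of a subterm determine whether it is a variable, constant, abstraction, $Y$, application, operator or conditional. They also determine the types and addresses of its immediate subterms. By induction on a position $\pi$ of $N$ we obtain:

> (†) If nothing is hidden in the witnesses of the positions strictly above $\pi$, then $\pi$ is a position of $M$ with the same type and address, and that address is clean.

For 1, choose a minimal $\pi$ such that something is hidden in the witness of $v_\pi$. By (†) and Lemma 4.6, $h$ hides the cut $c_R$ of a redex of $M$, and this cut has an instance in that witness. Lemma 3.9 gives $h'$. Its hidden sets are subsets of those of $h$, and the one for $v_\pi$ is strictly smaller.

For 2, (†) shows that $M$ and $N$ have the same positions, with the same first moves and pointers. So they can differ only in their constants and operators.

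At a clean address, nothing is hidden unless the source plays a cut opening. Hence the two strategies agree on the move $z_a$ after the tick of a constant. They also agree on the body $\ell(z_{0^{\mathsf{op}}})$ at the port for the numeral $0$ of an operator's cut. The three operators have different values at $0$. Therefore $M=N$.

Suppose that some witness has a hidden occurrence, and take a shortest view $w\,m$ with such a witness. Then $w$ is clean, the source plays a cut opening there, and $w$ is not the address of a position. By Lemmas 4.3 and 4.6, the body at $w$ is $⟦Yg⟧\vec z$, since $g(Yg)$ is not of the form $E[R]$. Moreover $h=c\cdot h'$, where $c=w\,m$.

The source of $h'$ has the body $⟦g(Yg)⟧\vec z$ at the clean address $w$. By Lemma 4.6, $h'$ hides nothing in the witness of $w\,m$. So $w\,m\,\bar m$ is clean for $h'$. There the source plays the variable $g$, which cannot be hidden, whereas the target plays the tick of $Y$. This contradiction shows that $h=\mathrm{id}$. ∎

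**Theorem 4.8 (Reductions are exactly hidings).** *Let $M$ and $N$ be terms of PCF with recursive types.*

1. *$⟦M⟧=⟦N⟧$ iff $M=N$.*
2. *The map $\rho\mapsto⟦\rho⟧$ induces a bijection*
$$\{\text{reductions from }M\text{ to }N\}/{\equiv}\ \ \cong\ \ \{\text{hidings }⟦M⟧\rightsquigarrow⟦N⟧\}.$$

*Proof.* Part 1 is Lemma 4.7(2) applied to the identity hiding. In part 2, the map is well defined by Lemma 4.5(2).

We prove surjectivity by induction on $|h|$. If $|h|=0$, then $h$ is the image of the empty reduction. Otherwise $h=c_R\cdot h'$ with $|h'|<|h|$, and the source of $h'$ is the denotation of the reduct of $M$. So $h'=⟦\rho⟧$ for some $\rho$, and $h=⟦R\,\rho⟧$.

For injectivity, let $⟦\rho_1⟧=⟦\rho_2⟧=h$, and again use induction on $|h|$. If $|h|=0$, then $h=\mathrm{id}$. The image of a non-empty reduction hides the cut of its first step, so both reductions are empty by $(*)$.

If $|h|>0$, take $R$ and $h'$ from Lemma 4.7. Suppose that $R$ had a residual after $\rho_i$, at a position $\pi$ of $N$, and let $h(v_\pi)=(u,X)$. By Lemma 4.5(1), the last occurrence of $u$ would lie in $X_{c_R}(u)\subseteq X$. This is impossible, since $X$ is hidable.

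So $R$ has no residual, and Lemma 2.4 gives $\rho_i\equiv R\,\rho_i'$ for $i=1,2$. Then $c_R\cdot⟦\rho_i'⟧=h=c_R\cdot h'$, and Lemma 3.9 gives $⟦\rho_1'⟧=⟦\rho_2'⟧=h'$. By induction $\rho_1'\equiv\rho_2'$, and hence $\rho_1\equiv\rho_2$. ∎

*Remark.* A hiding carries more information than its source and target. With $J=\lambda x.x$, there are exactly two hidings $⟦J(J\,\mathsf{tt})⟧\rightsquigarrow⟦J\,\mathsf{tt}⟧$, one for each redex. Also, (H2) cannot be dropped. Deleting the tick and the cut of $⟦\lambda x.gx⟧$ gives $⟦g⟧$, although there is no reduction between the terms. The deleted openings read ") (".

### 4.3 Dynamic Correspondence Properties

**Theorem 4.9 (DCP theorem).** *Let $M$ and $N$ be terms of PCF with recursive types.*

1. *$M\to N$ iff $\mathcal H_c⟦M⟧=⟦N⟧$ for some ready cut $c$ of $⟦M⟧$.*
2. *$M\to_hN$ iff $⟦M⟧$ has a head cut and $\mathcal H⟦M⟧=⟦N⟧$. Consequently $\mathcal H$ satisfies the DCP for $\to_h$ at every pair other than a loop $M\to_hM$. In particular it satisfies the DCP on all of ordinary PCF.*
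3. *If $M$ and $N$ are pure, then $M\to_{lh}N$ iff $⟦M⟧\ne⟦N⟧$ and $\mathcal L⟦M⟧=⟦N⟧$.*

The exception in part 2 is unavoidable: no interpretation satisfies $⟦M⟧\neq⟦M⟧$.

*Proof.* (1) The forward direction is Lemma 4.4. Conversely, if $c$ is the view of a position of $M$, then $M\to N$ by Lemma 4.4 and Theorem 4.8(1).

Suppose that $c$ is not the view of a position. By Theorem 4.8, $c\cdot\mathrm{id}=⟦\rho⟧$ for some $\rho$, which is non-empty by $(*)$. Let $R$ be its first redex. By Lemma 4.3(2), $c$ is not a prefix of $c_R$. So $(c_R,\emptyset)$ is a witness of $c\cdot\mathrm{id}$. But $⟦\rho⟧$ hides $c_R$, which contradicts $(*)$.

(2) By Definition 4.1, $⟦M⟧$ has a head cut iff $M=E[R]$ for a redex $R$, and the head cut is then $c_R$. The first claim follows from Lemma 4.4 and Theorem 4.8(1). The DCP follows because the interpretation is injective and $\mathcal H$ fixes strategies without a head cut.

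(3) Decompose $M=M_0$ along its leftmost branch:
$$M_{i-1}=\lambda\vec x_{i-1}.\,M_i\,Q_i\quad(1\le i\le k),\qquad M_k=\lambda\vec x_k.\,x .$$
Let $n_i\geq0$ be the length of $\vec x_i$. The address $w$ of Definition 3.7 is that of the displayed occurrence of $x$.

Let $z^i_j$ be the variable for port $j$ of the O-move at which $M_i$ begins. The binders $\vec x_i$ are then $z^i_1,\dots,z^i_{n_i}$. For $i\ge1$, the response $z^i_j$ is a call of index $j$, and the arguments of its cut are
$$\theta_1=⟦Q_i⟧,\qquad\theta_j=z^{i-1}_{\,n_{i-1}+j-1}\quad(j\geq2).$$
By Lemma 3.6, hiding this call replaces the head $z^i_j$ at $w$ by $\theta_j$ and changes nothing else. Free variables and the $z^0_j$ are not calls.

Definition 2.3 performs the same computation. If the binder of $x$ is entry $j$ of $\Lambda(M_i)$ with $i\geq1$, then it is matched with $Q_i$ when $j=1$. Otherwise it is entry $n_{i-1}+j-1$ of $\Lambda(M_{i-1})$.

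So if $M$ has no linear head step, then $\mathcal L⟦M⟧=⟦M⟧$. If $M\to_{lh}M'$, then $\mathcal L⟦M⟧=⟦M'⟧$ by Lemma 4.3(1). In that case $M'\neq M$, because the substituted $Q_i$ lies outside the scope of the binder of $x$. Theorem 4.8(1) completes the proof. ∎

### 4.4 Executions and Cost

We now return to the setting of [YA], in which Opponent has no choice at internal moves.

**Definition 4.10 (Executions).** An *execution* of $\sigma$ is a play in which the set of all internal occurrences is synchronous. We write $\mathcal E\sigma$ for the set of executions.

**Theorem 4.11 (Hiding as deletion).** *Let $C$ be a set of views of $\sigma$ ending in openings, or a single call. Then*
$$\mathcal E(\mathcal H_C\sigma)=\{\,s\setminus X_C(s)\ :\ s\in\mathcal E\sigma,\ s\text{ does not end in }X_C(s)\,\}.$$
*Hence $\mathcal H$ and $\mathcal L$ induce operations on sets of executions. For terms of ordinary PCF, the conditions*
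$$\mathcal E⟦M⟧\neq\mathcal E⟦N⟧\quad\text{and}\quad\mathcal H(\mathcal E⟦M⟧)=\mathcal E⟦N⟧$$
*hold iff $M\to_hN'$ for some $N'$ with the same executions as $N$.*

*Proof.* In an execution $s$, the set $X_C(s)$ is synchronous. For threads this is Lemma 3.3(a). For a call, the induction in that proof shows that a P-occurrence lies in the set iff its copy does. So an execution is a $C$-witness iff it does not end in $X_C(s)$. By Lemma 3.3(b), a $C$-witness is an execution iff the play left after deletion is one. This proves the formula.

The views consulted in Definitions 3.5 and 3.7 to select what to hide are themselves executions. So $\mathcal H$ and $\mathcal L$ act on sets of executions.

For the last claim, by Theorem 4.9(2) it remains to show that $M\to_hN$ implies $\mathcal E⟦M⟧\ne\mathcal E⟦N⟧$. Suppose the sets are equal. Then $\mathcal H$ fixes this set, so $M$ has an infinite call-by-name reduction in which every term has the same head cut, followed by the same tick.

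If the tick is $\ell$, no step uses the rule for $Y$. This contradicts strong normalization of PCF without that rule. If the tick is $\ell_Y$, then $M=E[Y_AP]$ and $N=E[P(Y_AP)]$. The openings at the hole are those of $d_{(A\Rightarrow A)\Rightarrow A}$ and $d_{A\Rightarrow A}$. These differ because $A$ is finite, again a contradiction. ∎

The term $N'$ cannot be replaced by $N$, because executions do not see unused arguments.

For a closed term $M$ of ground type, Opponent's only move in an execution other than a copy is the initial one. The executions are therefore the even prefixes of one finite or infinite sequence, the *run* of $M$.

**Corollary 4.12 (Exact cost).** *For a closed ground term $M$ of PCF with recursive types, the number of cut openings in its run equals the length of its call-by-name evaluation, finite or infinite.*

*Proof.* If $M$ is a constant, both numbers are $0$. Otherwise $M\to_hM'$ for some $M'$. The head cut has exactly one instance in the run, by the last paragraph of the proof of Lemma 4.6. By Theorem 4.11, the run of $M'$ keeps every cut opening except that one. Induction settles the finite case. In the infinite case, the same argument shows that the run has at least $n$ cut openings for every $n$. ∎

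### 4.5 Finitary PCF Revisited

The *values* of [YA] are the finite total PCF Böhm trees over the booleans. Their *programs* are built from values by abstraction and application. A step simultaneously replaces every application $VW$ of two values by the value $\mathit{nf}(VW)$.

The Hyland–Ong semantics is injective on Böhm trees, and the denotation of $\mathit{nf}(VW)$ is the denotation of $V$ applied to that of $W$ [HO00, AC98]. Let $⟦V⟧^\flat$ be this static denotation, and extend it to programs by
$$⟦\lambda x.M⟧^\flat=\lambda x.⟦M⟧^\flat,\qquad⟦MN⟧^\flat=d_{B\Rightarrow A}\,⟦M⟧^\flat\,⟦N⟧^\flat .$$
Let $\mathcal H^\flat\sigma=\mathcal H_C\sigma$, where $C$ is the set of cuts of $\sigma$ that are not proper prefixes of other cuts.

**Corollary 4.13 (DCP for finitary PCF).** *The pair $(⟦-⟧^\flat,\mathcal H^\flat)$ satisfies the DCP for the step relation of [YA].*

*Proof.* The cuts of $⟦M⟧^\flat$ correspond to the applications of $M$ outside values, and the prefix order corresponds to nesting. So $\mathcal H^\flat$ replaces $d_K$ by the identity exactly at the applications of two values. It therefore performs the step, and it fixes the denotations of values. A step changes the program, since it lowers the number of applications outside values.

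It remains to prove injectivity, by induction on programs. A program is a value iff its denotation has no cut, and the semantics is injective on values. Any other program is $\lambda x_1\dots x_k.PQ$. Its first move gives the type of $P$, and hence gives $k$, because types are finite. By (F2), the first two arguments of that move are $⟦P⟧^\flat$ and $⟦Q⟧^\flat$, which determine $P$ and $Q$. ∎

## 5. Conclusion and Future Work

For PCF with recursive types, the reductions between two terms, taken up to permutation, are exactly the well-bracketed ways of deleting copied threads that lead from one denotation to the other. The same model gives two-sided correspondences for three standard step relations, and it counts evaluation steps exactly.

The views of a denotation follow the syntax tree of the term closely. Some such closeness is unavoidable, since Proposition 2.5 forces the denotation to determine the term. The hiding operations and the notion of a hiding, however, are defined for all dynamic strategies, from moves and pointers only.

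Two questions remain. Definition 3.8 deletes whole threads, and a version that also deletes calls might characterize the reductions of a calculus with explicit substitutions. It would also be useful to know whether Theorem 4.8 has an analogue for languages with state, where views no longer determine a strategy.
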